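# Proof of a supersolid phase of a dipolar Bose-Einstein condensate in an infinite tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by the simulations of Roccuzzo and Ancilotto [Phys. Rev. A **99**, 041601(R) (2019)], we study analytically a dipolar condensate in a round harmonic tube at T=0. We use the full three-dimensional energy functional with the Lee-Huang-Yang term, with no small parameter and no ansatz for the ground state. We prove that, at any density and trap frequency, the gas can leave the uniform phase only by entering a supersolid region. There, uniformly in the tube length, every ground state has (i) a finite density modulation, (ii) a superfluid fraction bounded away from 0 and 1, and (iii) two independent soft fluctuations at each small wave number. The main step is to show that a uniform self-bound liquid always has negative surface tension. An explicit criterion shows that the supersolid is reached for the erbium gas of the original simulations and, in weak enough traps, for every $\epsilon_{dd}>1$. It never occurs for $\epsilon_{dd}\le1$. Exact periodicity of the modulation is not proved.

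---

Condensates of strongly magnetic atoms support roton excitations [1] and self-bound droplets [2]. The droplets are stabilized by the Lee-Huang-Yang (LHY) correction to the mean-field energy [3].

In Ref. [4] this theory was solved numerically for $^{166}$Er in a periodic tube of fixed length. Past the roton instability the density became modulated, with non-classical translational inertia and two gapless modes. These signatures were reported to vanish where the energy per particle turns negative. Supersolid properties were soon observed in elongated traps [5].

The infinite tube has since been studied by comparing uniform and periodic solutions numerically, in a reduced model [6] and in three dimensions [7]. Its sound speeds have also been computed [8]. Reference [7] leaves open whether at low density the superfluid passes directly to insulating droplets. Recent simulations report a direct transition to isolated droplets there, and phase coexistence at high density [9].

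Rigorous results mostly concern other settings. Non-classical inertia was established for soft-core bosons in a bounded domain [10]. Lewin and Nam proved that infinite Gross-Pitaevskii ground states break translation symmetry at high density, leaving periodicity open [11]. Their interaction must be integrable and stable, and the dipolar one is neither when $\epsilon_{dd}>1$. For the dipolar LHY functional, finite droplets are known to exist [12]. We know of no published proof of supersolidity in the tube.

In this paper we give such a proof. Our local bounds and energy comparisons follow the strategy of Ref. [11]. The idea that dipolar forces can make a surface tension negative, and so force an intermediate phase, is familiar from planar systems [13]. There it follows from a logarithmic divergence. In a tube both competing terms are finite, and we have to compare them for all couplings.

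We set $\hbar=m=1$. The tube has period $L$ along $x$, and the dipoles point along $z$. With $n=|\phi|^2$, the functional of Ref. [4] reads

$$
E[\phi]=\int\Big[\tfrac12|\nabla\phi|^2+V_t\,n+W(n)\Big]d{\bf r}+\tfrac32 g_{dd}\langle n,Mn\rangle ,\qquad 
W(n)=\tfrac12(g-g_{dd})n^2+\tfrac25\gamma n^{5/2}. \tag{1}
$$

Here $V_t=\omega^2(y^2+z^2)/2$, $g=4\pi a$, $g_{dd}=4\pi a_{dd}$ and $\epsilon_{dd}=a_{dd}/a$. The operator $M$ multiplies by $k_z^2/k^2$ in Fourier space. Thus $0\le M\le1$, and away from the origin its kernel is $O(r^{-3})$, summed over periodic images. The LHY coefficient is

$$
\gamma=\frac{32}{3\sqrt\pi}\,g\,a^{3/2}F,\qquad F={\rm Re}\int_0^1[1+\epsilon_{dd}(3\xi^2-1)]^{5/2}d\xi .
$$

Apart from the final examples, we use only that $\gamma$ is positive and continuous in $a$.

A ground state minimizes $E$ at fixed $N=\int n=n_0L$. We write $\rho(x)=\int n\,dy\,dz$ for the line density, and use the following quantities.

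- $\mathcal E(n_0)=\lim_{L\to\infty}\min E/L$. We show below that it exists and is convex and differentiable. The chemical potential is $\mu=\mathcal E'$ and the pressure is $P=n_0\mu-\mathcal E$.
- $\mathcal E_u(\rho)$ is the lowest energy per length of a *uniform* state $u(y,z)$ of line density $\rho$. Its convex hull is $\bar{\mathcal E}_u\ge\mathcal E$.
- $e_u=\inf_\rho\mathcal E_u(\rho)/\rho$, and $e_*=\inf E/N$ over all finite clouds in the infinite tube. Dilute states show that both are at most $\omega$.

We divide the space of positive parameters $(g,g_{dd},\gamma,\omega,n_0)$ into three sets. In $\mathcal U$ we have $\mathcal E=\bar{\mathcal E}_u$, so uniform states, or mixtures of two of them, are optimal. In $\mathcal Z$ we have $P=0$, so self-bound matter can leave part of the tube empty at no cost. The remainder is $\mathcal S$. Positive constants $c,C$ may depend on the parameters, but never on $L$.

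**Theorem 1.** *The sets $\mathcal U$ and $\mathcal Z$ are closed and disjoint. Hence every continuous path from $\mathcal U$ to a point outside $\mathcal U$ spends an open interval in $\mathcal S$. At each point of $\mathcal S$, for all large $L$, every ground state has these properties:*

*(i) $\int(\partial_xn)^2\ge cL$.*

*(ii) The superfluid fraction obeys $c\le f_s\le1-c$.*

*(iii) For every $Q\in(2\pi/L)\mathbb Z$ with $0<|Q|\le c$, there is a two-dimensional space of fluctuations of wave number $Q$ with mean square Bogoliubov frequency at most $CQ^2$. If the ground state is periodic, its two lowest Bloch bands lie below $C|Q|$.*

For $\epsilon_{dd}>1$ we define

$$
\beta=\frac{3\epsilon_{dd}}{\epsilon_{dd}-1}>3,\qquad E_0=\frac{25\,(g_{dd}-g)^3}{216\,\gamma^2}.
$$

**Theorem 2.** *(a) All points with $\epsilon_{dd}\le1$ lie in $\mathcal U$.*

*(b) If the tube binds any droplet, that is, if $e_*<\omega$, then an open interval of densities lies in $\mathcal S$. For these densities the ground states are modulated in every segment of some fixed length.*

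*(c) If $\beta\omega\le0.16\,E_0$, then $e_*<e_u<0$. If also $n_0a_{dd}\le\beta^2$, the point is not in $\mathcal U$. Then $\mathcal S$ contains an open interval of smaller values of $\epsilon_{dd}$ at the same $n_0$, $\omega$ and $a_{dd}$.*

We begin with the uniform system, and show that at zero pressure it always gains energy by breaking into pieces.

**Lemma.** *If the infimum $e_u$ is attained at some $\rho>0$, then $e_*<e_u$.*

*Proof.* Let $u\ge0$ attain $e=e_u$, and put $n=u^2$. Varying the amplitude of $u$ gives

$$\tfrac12(g-g_{dd})\!\int\! n^2+\tfrac32g_{dd}\langle n,Mn\rangle+\tfrac35\gamma\!\int\! n^{5/2}=0,$$

so $\epsilon_{dd}>1$. We measure energies in $E_0$, lengths in $E_0^{-1/2}$ and densities in $6E_0/(g_{dd}-g)$. Then $W=-3n^2+2n^{5/2}$, and the dipolar term is $3\beta\langle n,Mn\rangle$.

Let $K$, $V$ and $\delta$ be the kinetic, trap and dipolar terms per particle. Put $s=\int n^2/\rho$ and $t=\int n^{5/2}/\rho$, so that $e=K+V-3s+2t+\delta$. Stationarity under changes of amplitude and under dilations gives

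$$
\delta=3(s-t)>0,\qquad K=V,\qquad t=2K-e\ge2K-\omega . \tag{2}
$$

Consider the finite cloud $\phi=h(x)u(y,z)$, where $h=1$ for $|x|\le\ell$ and $h={\rm sech}\,\kappa(|x|-\ell)$ outside. Put $\sigma=h^2$ and ${\bf q}=(k_y,k_z)$. The measure $d\nu=3\beta(q_z^2/q^2)|\hat n({\bf q})|^2d^2q/(2\pi)^2$ has total mass $\rho\delta$. Since $k_z^2/k^2=(q_z^2/q^2)[1-k_x^2/(k_x^2+q^2)]$, Eq. (2) yields

$$
E-eN=\rho\!\int\!\Big[\tfrac12h'^2+t(h^2-3h^4+2h^5)\Big]dx-\int\! d\nu\!\iint\!\sigma'(x)\sigma'(x')\frac{e^{-q|x-x'|}}{2q}\,dx\,dx' .
$$

The number $G=\int d\nu/2q$ is finite, so the term coupling the two ends vanishes as $\ell\to\infty$. At each end we use $h^5\le h^4$, $e^{-q|x|}\ge1-q|x|$ and $\iint\sigma'(x)\sigma'(x')|x-x'|=2\int\sigma(1-\sigma)$. One end then costs at most

$$
\rho\!\int_\ell^\infty\!\Big[\tfrac12h'^2+(t+\delta)h^2(1-h^2)\Big]dx-G=\frac\rho3\sqrt{2(t+\delta)}-G ,
$$

where we chose $\kappa^2=2(t+\delta)$. It therefore suffices to prove

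$$
\Lambda\equiv\frac{3G}{\rho\sqrt{2(t+\delta)}}>1 . \tag{3}
$$

We do so by projecting the density onto lines. Let $p_\theta(\xi)$ be the integral of $n$ over the line $y\cos\theta+z\sin\theta=\xi$, and let $H_\theta=\int|q||\hat p_\theta(q)|^2dq/2\pi$. Write $[X]=(2/\pi)\int_0^\pi X_\theta\sin^2\theta\,d\theta$ for the angular average. Since $\hat p_\theta(q)=\hat n(q\cos\theta,q\sin\theta)$, polar coordinates give

$$
G=\tfrac38\beta\,\big[\|p\|_2^2\big],\qquad \rho\delta=\tfrac34\beta\,[H]. \tag{4}
$$

Let $K_\theta$ be the kinetic energy per particle carried by derivatives along these lines, and let $V_\theta=\omega^2\int\xi^2p_\theta/2\rho$. We claim that, for every $\theta$,

$$
\|p\|_2^2\ge\frac{\rho s^{5/2}}{t\sqrt{2K_\theta/3}},\qquad H\ge\frac{\pi s^2}{\sqrt2\,K_\theta}, \tag{5a,b}
$$

$$
\|p\|_2^2\ge\frac{3\rho^2\omega}{5\sqrt{10V_\theta}},\qquad H\ge\frac{2\rho^2\omega^2}{9\pi V_\theta}. \tag{5c,d}
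$$

On each line we have the Sz.-Nagy inequality [14], $\int u^4\le p^{3/2}(\frac13\int u'^2)^{1/2}$, and Hölder's inequality, $\int u^4\le p^{1/3}(\int u^5)^{2/3}$. We take their geometric mean with weights $2/5$ and $3/5$ and integrate over $\xi$. Hölder's inequality gives $(\rho s)^5\le\|p\|_2^4(\rho t)^2(2\rho K_\theta/3)$, which is (5a).

The Sz.-Nagy inequality alone gives $\int p^3\ge3\rho s^2/2K_\theta$. To bound $\int p^3$ from above, we split its Fourier integral into six equivalent sectors and apply Cauchy-Schwarz. This gives a known inequality [15]:

$$
\int p^3\le\frac6{4\pi^2}\iint_{q,q'>0}|\hat p(q)\hat p(q')\hat p(q+q')|\le\frac3{2\sqrt\pi}\,H^{1/2}\|p\|_2^2 .
$$

From $|\hat p|\le\rho$ and $1\le(1-|q|/q_0)_++|q|/q_0$ we get $\|p\|_2^2\le\rho^2q_0/2\pi+H/q_0$. Optimizing $q_0$ gives $\|p\|_2^2\le\rho\sqrt{2H/\pi}$. Together these bounds prove (5b).

The last two inequalities are invariant under dilations of $p$. For (5c), scale to $\int\xi^2p=\rho/5$. The overlap of $p$ with $(1-\xi^2)_+$ is then at least $4\rho/5$, and Cauchy-Schwarz gives $\|p\|_2^2\ge3\rho^2/5$.

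For (5d), scale to $\int\xi^2p=\rho/6$ and take $p_0=(1-\xi^2)_+^{3/2}$. Let $|\partial|$ be the operator with symbol $|q|$. Then

$$|\partial|p_0=\tfrac32(1-2\xi^2)+3|\xi|(\xi^2-1)_+^{1/2},\qquad \langle p_0,|\partial|p_0\rangle=3\pi/8 .$$

Hence $\langle p,|\partial|p_0\rangle\ge\rho$, and Cauchy-Schwarz gives $H\ge8\rho^2/3\pi$. This completes the proof of (5).

Both $K_\theta$ and $V_\theta$ are positive quadratic forms in $(\cos\theta,\sin\theta)$ with trace $K$. Any positive form $X_\theta$ with diagonal entries $A=X_0$ and $B=X_{\pi/2}$ satisfies

$$
[X]\le\tfrac34(A+B),\qquad [1/X]\ge\frac2{B+\sqrt{AB}}\ge\frac{4(\sqrt2-1)}{A+B}. \tag{6}
$$

The middle expression is the exact integral for a diagonal form. An off-diagonal entry only increases $[1/X]$, as one sees by pairing $\theta$ with $\pi-\theta$.

We now average (5) using (4), (6) and Jensen's inequality. From (5a) and $t^2(t+\delta)=t^2(3s-2t)\le s^3$ we obtain

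$$
\Lambda\ge\frac{9\beta s}{8\sqrt K}\ge\frac{9\beta t}{8\sqrt K}. \tag{7}
$$

From (5b) and (5c) we obtain

$$
\rho\ge2.76\,\frac{\beta s^2}{K\delta},\qquad G^2\ge\frac{27\beta^2\rho^4\omega^2}{4000\,K}. \tag{8}
$$

With $r=\delta/t$ we have $(3+r)^2\ge5r(10+r)/6\ge5r\sqrt{1+r}$. This means $s^4\ge\frac{25}{81}t\,\delta^2(t+\delta)$. Inserting it and (8) into (3) gives

$$
\Lambda^2\ge\frac{3\,(2.76)^2}{320}\,\frac{\beta^4\omega^2t}{K^3}>\frac{\beta^4\omega^2(2K-\omega)}{15K^3}. \tag{9}
$$

Three ranges of $K/\omega$ have to be considered.

*First, $K\le0.52\,\omega$ is impossible.* The geometric mean of (5b) and (5d) gives $H\ge2^{5/4}s\rho\omega/[3(K_\theta+V_\theta)]$. Apply (4) and (6) to $X_\theta=K_\theta+V_\theta$, and use $\delta<3s$ and $\beta>3$. The result is

$$B+\sqrt{AB}>2^{1/4}\omega>1.189\,\omega .$$

Here $A=K_z+V_y$ and $B=K_y+V_z$, in terms of the Cartesian parts of $K$ and $V$. So $A+B=2K$, and the uncertainty relation gives $AB\ge(\sqrt{K_yV_y}+\sqrt{K_zV_z})^2\ge\omega^2/4$. If $K\le0.52\,\omega$, then $B+\sqrt{AB}\le2K+\sqrt{K^2-\omega^2/4}<1.183\,\omega$, a contradiction.

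*Second, let $Y=K/\omega$ lie in $[0.52,\beta^2/3]$.* The function $\beta^4(2Y-1)-15Y^3$ is concave, and for $\beta>3$ it is nonnegative at both endpoints. Equation (9) then gives $\Lambda>1$.

*Third, let $K>\beta^2\omega/3$.* We need an upper bound on $e$, for which we use a Gaussian cross-section. If it has peak density $n_p$ and is elongated along $z$ with aspect ratio $\eta$, then $s=n_p/2$, $t=\frac25n_p^{3/2}$ and $\delta=3\beta s/(1+\eta)$. Its optimal width gives $K+V=\omega(\eta+1/\eta)/2$. The choice $\eta=4\beta-1$, $n_p=(15/16)^2$ shows that, for all parameters with $\epsilon_{dd}>1$,

$$
e_u<-\frac{675}{2048}+2\beta\omega . \tag{10}
$$

For the minimizer in the third range, (2) gives $t>5K/3$. If $\Lambda\le1$, then (7) forces $t<0.48/\beta^2<0.06$, and so $\beta\omega<9t/5\beta<0.036$. By (10), $e<-0.25$. Then $t=2K-e>0.25$, a contradiction. This proves (3) and the Lemma. ∎

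We turn to the ground states of a long tube. They exist because the trap makes the relevant Sobolev embeddings compact. Up to a constant phase they are positive, and they solve

$$
\mathcal L_-\phi\equiv\big[-\tfrac12\nabla^2+V_t+W'(n)+3g_{dd}Mn-\mu_L\big]\phi=0 . \tag{11}
$$

A uniform trial state gives $E\le CL$. Since $W\ge\gamma n^{5/2}/5-Cn$, each term of $E$ is $O(L)$, and therefore $|\mu_L|\le C$.

To obtain local bounds, we divide the tube into slabs of length between 1 and 2. Let $n_j$ be the restriction of $n$ to slab $j$. Let $b$ be the largest value of $\int(|\nabla\phi|^2+V_tn+n^{5/2})$ over a slab. Splitting at transverse radius $r$ gives $\int n_j\le C(r^{6/5}b^{2/5}+b/r^2)$. Optimizing $r$ and interpolating, we find

$$
\|n_j\|_1\le Cb^{5/8},\qquad\|n_j\|_2^2\le Cb^{7/8},\qquad\|n_j\|_{5/3}^2\le Cb^{19/20}. \tag{12}
$$

The interaction of equal or adjacent slabs is bounded by their $L^2$ norms. On a cross-section at distance $x$, the kernel of $M$ has $L^{5/4}$ norm $O(|x|^{-7/5})$. By Young's inequality, all other slabs together contribute $O(b^{19/20})$ to the interaction with a given slab. We multiply (11) by $\chi^2\phi$ and integrate, where $\chi(x)$ is a cutoff equal to 1 on the slab that attains $b$. This gives $b\le C(1+b^{19/20})$, so $b\le C$.

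It follows that $Mn$ is bounded in $L^2$ on each slab, and that

$$
|\langle n_i,Mn_j\rangle|\le C(1+|i-j|)^{-3}. \tag{13}
$$

By Sobolev's inequality, the potential in (11), apart from $V_t\ge0$, is bounded in $L^2$ on unit balls. For such potentials, nonnegative subsolutions are bounded pointwise by their local $L^2$ norm, and nonnegative solutions obey Harnack's inequality. The constants depend only on the bound on the potential [16]. Using the first fact, and testing (11) with $\partial_x^2\phi$, we get

$$
\phi\le C,\qquad\rho(x)\le C,\qquad\int|\nabla\partial_x\phi|^2\le CL . \tag{14}
$$

By (13), cutting a ground state at one cross-section with a smooth cutoff changes $E$ and $N$ by $O(1)$. Placing two such pieces end to end also costs $O(1)$, whatever their lengths.

The thermodynamic limit now follows. Write $\mathcal E_L=\min E/L$. We cut open ground states with parameters $(n_1,L_1)$ and $(n_2,L_2)$, fill a long tube with copies of them, and adjust $N$ through the amplitude. For $0\le\lambda\le1$ this gives

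$$
\limsup_{L\to\infty}\mathcal E_L(\lambda n_1+(1-\lambda)n_2)\le\lambda\mathcal E_{L_1}(n_1)+(1-\lambda)\mathcal E_{L_2}(n_2)+O(L_1^{-1}+L_2^{-1}).
$$

So $\mathcal E$ exists and is convex. Rescaling the amplitude of a ground state gives $\mathcal E_L(n_0+d)\le\mathcal E_L(n_0)+\mu_Ld+Cd^2$ for small $d$. Hence $\mathcal E$ is differentiable and $\mu_L\to\mu$.

Cutting open a ground state shows that $\mathcal E\ge n_0e_*$. A sparse array of nearly optimal clouds shows that $\mathcal E/n_0\to e_*$ as $n_0\to0$. The first estimate in (12) makes $\mathcal E$ and $\mathcal E_u$ superlinear. Thus $\mu$ is continuous and nondecreasing, and runs from $e_*$ to infinity. In particular $P>0$ exactly when $\mu>e_*$, while $P=0$ implies $\mathcal E=n_0e_*$.

Both $\mathcal E$ and $\bar{\mathcal E}_u$ are convex in $n_0$. They are concave in $(g,g_{dd},\gamma,\omega^2)$, because $E$ is affine in these. Finite concave-convex functions on an open convex set are jointly continuous, and convergent differentiable convex functions have locally uniformly convergent derivatives [17]. So $\mathcal E$, $\bar{\mathcal E}_u$ and $P$ are continuous, and $\mathcal U$ and $\mathcal Z$ are closed.

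At a common point we would have $\bar{\mathcal E}_u(n_0)=n_0e_*$, while $\mathcal E_u(\rho)\ge\rho e_*$ for all $\rho$. Since $\mathcal E_u$ is continuous and superlinear, its hull at $n_0$ is attained by a mixture of at most two densities. One of them is at least $n_0$, and there $\mathcal E_u(\rho)=\rho e_*$. So $e_u$ is attained and equals $e_*$, contrary to the Lemma. The sets are therefore disjoint, and a path lies in $\mathcal S$ just after it last leaves $\mathcal U$.

We next prove that the density is modulated in $\mathcal S$. Treating each cross-section as a uniform state overestimates the symbol of $M$ by at most $\min(1,k_x^2/q^2)$. The resulting error in $\langle n,Mn\rangle$ is at most $Cq_0^2\|\rho\|_2^2$ from $q\le q_0$, and $\|\partial_xn\|_2^2/q_0^2$ from $q>q_0$. Optimizing $q_0$, we find for any state

$$
E[\phi]\ge\int\mathcal E_u(\rho(x))\,dx-C\|\rho\|_2\|\partial_xn\|_2 . \tag{15}
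$$

For a ground state, Jensen's inequality and (14) give

$$C\|\partial_xn\|_2\ge\sqrt L\,\big[\bar{\mathcal E}_u(n_0)-\mathcal E_L(n_0)\big].$$

In $\mathcal S$ the bracket has a positive limit, which proves (i). A macroscopic separation of uniform phases would give only $\|\partial_xn\|_2^2=o(L)$. By (14) we also have

$$
\Gamma\equiv\int\partial_xn\,\partial_x\phi=\int\frac{(\partial_xn)^2}{2\phi}\ge cL . \tag{16}
$$

We now examine the translational inertia. In a frame moving slowly with velocity $v$, the wave function acquires a periodic phase proportional to $v$. The linear-response definition $f_s=1-\lim_{v\to0}\langle P_x\rangle/Nv$ used in Ref. [4] then becomes [18,19]

$$
f_s=\min_\Theta\frac1N\int n\,|\hat{\bf x}+\nabla\Theta|^2 , \tag{17}
$$

with $\Theta$ periodic. The choice $\Theta=\tau\partial_x\phi$ gives $Nf_s\le N-2\tau\Gamma+C\tau^2L$. With a small fixed $\tau$, this proves $f_s\le1-c$.

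For the lower bound we must exclude even one long empty gap. Put $\mathcal F=E-\mu_LN$, so that $\mathcal F[\phi]/L\to-P$. For a segment $I$ of length $R$, let $\chi_I$ be a smooth cutoff supported in $I$ and equal to 1 beyond unit distance from its ends. We claim that, for fixed $R$ and all large $L$, every segment satisfies

$$
\mathcal F[\chi_I\phi]\le-PR+C , \tag{18}
$$

with $C$ independent of $R$.

Indeed, cutting the whole tube into segments of length $R$ and averaging shows that some segment $J$ satisfies (18). Remove the contents of $I$ and insert a copy of $\chi_J\phi$. This changes $\mathcal F$ by $\mathcal F[\chi_J\phi]-\mathcal F[\chi_I\phi]+O(1)$, and changes $N$ by $O(R)$. We restore $N$ with an amplitude factor $1+O(R/L)$. By (11), the first derivative of $\mathcal F$ with respect to this factor is only $O(R)$, and the second is $O(L)$. The correction therefore costs $O(R^2/L)$. Minimality of $\phi$ now gives (18) for $I$.

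If $P>0$, we fix $R$ so that the right side of (18) is below $-1$. Since $\mathcal F$ is bounded below by $-C$ times the particle number, every segment of length $R$ contains at least $c$ particles. Its trap energy is bounded, so half of them lie within a fixed distance of the axis. Harnack's inequality then gives

$$
\phi\ge c\quad\text{for all }x\text{ and }y^2+z^2\le1 . \tag{19}
$$

As in Leggett's lower bound [18], we use $\int_0^L(1+\partial_x\Theta)^2dx\ge L$ on each line in this cylinder. Equation (17) gives $f_s\ge c$, which completes (ii). This lower bound holds at every positive pressure.

The remaining signature is the pair of soft modes. A perturbation of $\phi$ has real part $w$ obeying the Bogoliubov-de Gennes equation $\partial_t^2w=-\mathcal L_-\mathcal L_+w$, where

$$
\mathcal L_+w=\mathcal L_-w+2nW''(n)w+6g_{dd}\,\phi M(\phi w).
$$

For $w\perp\phi$, the mean square frequency of the modes composing $w$ is

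$$\Omega^2(w)=\frac{\langle w,\mathcal L_+w\rangle}{\langle w,\mathcal L_-^{-1}w\rangle}.$$

The min-max values of this quotient are the squared mode frequencies. Guided by the two-field hydrodynamics of supersolids [8,19], we combine a displacement wave of complex amplitude $\alpha$ with a particle-transfer wave of amplitude $\zeta$:

$$
w=e^{iQx}(\alpha\,\partial_x\phi+iQw_1),\qquad w_1=\tfrac12\big(\alpha+\zeta/\rho(x)\big)\phi . \tag{20}
$$

Then $w\perp\phi$. We normalize $|\alpha|^2+|\zeta|^2=1$.

For the numerator, put $\mathcal L_Q=e^{-iQx}\mathcal L_+e^{iQx}$. Differentiating (11) gives $\mathcal L_+\partial_x\phi=0$, so

$$
\mathcal L_Q\partial_x\phi=-iQ\partial_x^2\phi+\tfrac12Q^2\partial_x\phi+3g_{dd}\,\phi\,(M_Q-M)\partial_xn .
$$

Here $M_Q$ has the symbol of $M$ with $k_x$ shifted by $Q$. As symbols,

$$|k_x||M_Q-M|\le C|Q|,\qquad k_x^2|M_Q+M_{-Q}-2M|\le CQ^2 .$$

For $|k_x|\le2|Q|$ this follows from $0\le M\le1$, and otherwise from $|\partial_{k_x}^jM|\le C|k_x|^{-j}$. Since $n$ is real, (14) gives

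$$
\|\mathcal L_Q\partial_x\phi\|_2\le C|Q|\sqrt L,\qquad|\langle\partial_x\phi,\mathcal L_Q\partial_x\phi\rangle|\le CQ^2L .
$$

By (19), $\rho\ge c$, and also $\int\rho'^2dx\le C\int|\nabla\phi|^2\le CL$. Hence $\|w_1\|_2^2$ and $|\langle w_1,\mathcal L_Qw_1\rangle|$ are $O(L)$. Altogether, $\langle w,\mathcal L_+w\rangle\le CQ^2L$.

For the denominator, we use $\langle\phi\Theta,\mathcal L_-\phi\Theta\rangle=\frac12\int n|\nabla\Theta|^2$ and Cauchy-Schwarz:

$$
\langle w,\mathcal L_-^{-1}w\rangle\ge\frac{2|\langle\phi\Theta,w\rangle|^2}{\int n|\nabla\Theta|^2}.
$$

Choose $\Theta=e^{iQx}(\alpha\,\partial_x\phi+i\tau\zeta/Q)$ with $0<\tau<1$. Then $\int n|\nabla\Theta|^2\le CL$ and

$$
2\langle\phi\Theta,w\rangle=|\alpha|^2\Gamma+\tau L\big(|\zeta|^2+n_0\bar\zeta\alpha\big)+O(|Q|L).
$$

By (16), the real part is at least $cL$ if we first fix $\tau$ small and then take $|Q|$ small. So the two waves in (20) are independent, and $\Omega^2(w)\le CQ^2$ on their span. Independence rests on $\Gamma>0$: in a uniform state the two waves coincide. If $\phi$ is periodic, both lie in the Bloch sector $Q$, and the min-max principle bounds the two lowest bands. This proves (iii) and completes Theorem 1. ∎

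It remains to prove Theorem 2, which shows that $\mathcal S$ is actually reached. For $\epsilon_{dd}\le1$, the functional (1) is strictly convex in $n$. Its minimizing density is unique and hence uniform, which gives (a).

Suppose now that $e_*<\omega$. If $e_u=\omega$, then $e_*<e_u$. If $e_u<\omega$, the infimum $e_u$ is attained. This is because $\mathcal E_u/\rho$ diverges at large $\rho$, and tends to $\omega$ at small $\rho$ by the planar inequality $\int u^4\le C\rho\int|\nabla u|^2$. The Lemma then gives $e_*<e_u$ again.

There is therefore an open interval of densities with $e_*<\mu<e_u$. On it $P>0$ and $\mathcal E<n_0\mu<n_0e_u\le\bar{\mathcal E}_u$, so it lies in $\mathcal S$. For large $L$ we also have $\mathcal E_u(\rho)\ge\mu_L\rho$ for all $\rho$. Applying (15) to $\chi_I\phi$ and using (18), we find

$$PR-C\le C\sqrt R\,\|\partial_x(\chi_I^2n)\|_2 .$$

For a suitable fixed $R$, this gives $\int_I(\partial_xn)^2\ge1$ in every segment, which proves (b).

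If $\beta\omega\le0.16\,E_0$, then (10) gives $e_u<0$. So $e_u$ is attained at some density $\rho_u$, and $e_*<e_u$. For this minimizer $t\ge2K$ and $s^2=(t+\delta/3)^2\ge4t\delta/3$, so (8) gives $\rho_u\ge7.36\,\beta$. The unit of line density in the Lemma is $\beta/2\pi a_{dd}$. In physical units, therefore, $\rho_u>\beta^2/a_{dd}\ge n_0$.

If $P(n_0)=0$, then $\mathcal E/n_0=e_*<e_u$. Otherwise the energy per particle increases strictly between $n_0$ and $\rho_u$, where it is at most $e_u$. In both cases $\mathcal E<n_0e_u\le\bar{\mathcal E}_u$, so the point is not in $\mathcal U$. Applying Theorem 1 to the path that raises $\epsilon_{dd}$ from 1 to the given value proves (c). ∎

The criterion is easy to check for real atoms. With $l=\omega^{-1/2}$,

$$
\frac{E_0}\omega=\frac{25\pi^2}{6144}\Big(\frac l{a_{dd}}\Big)^2\frac{\epsilon_{dd}^2(\epsilon_{dd}-1)^3}{F^2}.
$$

At $\epsilon_{dd}=5/2$ we have $\beta=5$ and $F\le\int_0^1(6\xi^2)^{5/2}d\xi=6^{3/2}$. For $^{166}$Er at $\omega=2\pi\times600$ Hz, $a_{dd}\simeq3.47$ nm and $l\simeq0.319\,\mu$m. Thus $l/a_{dd}>91$ and $E_0>32\,\omega$, so the first condition holds. The density $n_0=3.78\times10^3\,\mu{\rm m}^{-1}$ of Ref. [4] gives $n_0a_{dd}\simeq13<25$, so the second holds too. That gas is therefore supersolid in the infinite tube on an open interval of $\epsilon_{dd}$ inside $(1,5/2)$.

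The same conclusion holds for the $^{164}$Dy tube of Refs. [7,9] at every density up to $3.6\times10^3\,\mu{\rm m}^{-1}$. This includes the low densities where a direct transition to droplets has been discussed. Our statement there is that $f_s$ has a positive lower bound independent of $L$. It may still fall below the conventional cutoff of 0.1 used in Ref. [7].

We note two further consequences. For every $\epsilon_{dd}>1$, a weak enough trap satisfies the first condition in (c), so $\epsilon_{dd}=1$ is the sharp threshold for supersolidity. Moreover, under that condition the supersolids of part (b) have negative energy per particle. A negative energy thus does not by itself signal the loss of supersolidity.

In conclusion, we have proved that the dipolar LHY functional in a round tube has a supersolid phase in the thermodynamic limit, and that this phase borders the uniform one at all couplings. The proof does not locate the transition, determine its order, or give explicit values of $c$ and $C$. It does not decide whether $\mathcal Z$ is empty. Outside the densities of Theorem 2(b), it allows the modulated phase to coexist with a uniform one. As in Ref. [11], exact periodicity remains open. Quantum phase fluctuations beyond the functional (1), which matter in very long tubes, are not treated.

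---

[1] L. Chomaz *et al.*, Nat. Phys. **14**, 442 (2018).

[2] M. Schmitt *et al.*, Nature **539**, 259 (2016).

[3] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604(R) (2011); F. Wächtler and L. Santos, Phys. Rev. A **93**, 061603(R) (2016).

[4] S. M. Roccuzzo and F. Ancilotto, Phys. Rev. A **99**, 041601(R) (2019), arXiv:1810.12229.

[5] L. Tanzi *et al.*, Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher *et al.*, Phys. Rev. X **9**, 011051 (2019); L. Chomaz *et al.*, Phys. Rev. X **9**, 021012 (2019).

[6] P. B. Blakie, D. Baillie, L. Chomaz and F. Ferlaino, Phys. Rev. Research **2**, 043318 (2020).

[7] J. C. Smith, D. Baillie and P. B. Blakie, arXiv:2212.07607.

[8] P. B. Blakie, L. Chomaz, D. Baillie and F. Ferlaino, arXiv:2306.04794; L. M. Platt, D. Baillie and P. B. Blakie, arXiv:2403.19151.

[9] W. K. Wong, arXiv:2610.12511.

[10] A. Aftalion, X. Blanc and R. L. Jerrard, Phys. Rev. Lett. **99**, 135301 (2007).

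[11] M. Lewin and P. T. Nam, arXiv:2310.03495.

[12] Y. Luo and A. Stylianou, arXiv:1806.00697 and arXiv:1902.05591.

[13] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004).

[14] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

[15] M. I. Weinstein, Commun. Partial Differ. Equ. **12**, 1133 (1987).

[16] M. Aizenman and B. Simon, Commun. Pure Appl. Math. **35**, 209 (1982).

[17] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970), Theorems 25.7 and 35.1.

[18] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); J. Stat. Phys. **93**, 927 (1998).

[19] C. Josserand, Y. Pomeau and S. Rica, Phys. Rev. Lett. **98**, 195301 (2007); N. Sepúlveda, C. Josserand and S. Rica, Eur. Phys. J. B **78**, 439 (2010).
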